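# Yang–Mills strata on surfaces by a fixed point argument on the alcove

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Liu described the Yang–Mills strata for $SO(N)$ and $Sp(n)$ over orientable and nonorientable surfaces, and gave a closed formula for the Poincaré series of the semistable stratum. We give short proofs of both results. The description of the strata follows from the fact that a 1-Lipschitz self-map of the Weyl alcove has a nonempty convex set of fixed points. This replaces both the theory of group-valued moment maps and the explicit path constructions used before, and it covers every closed surface except $S^2$ and $\mathbb{RP}^2$. The closed formula follows by summing the Atiyah–Bott recursion once.

## 1. Known results and what is new

The memoir [HL] has two main results, stated below as Theorems A and B. We use the numbering of its arXiv version.

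**The strata.** As in [HL], describing the strata means finding the components of the representation variety of Yang–Mills connections, their underlying bundles, and their equivariant product decompositions. Atiyah and Bott [AB] treated orientable surfaces, and [HL2] treated $U(n)$ on nonorientable ones.

The proof in [HL] starts from a substantial theorem: the commutator map of a compact simply connected group has nonempty connected fibres. Surjectivity is due to Gotô [G]. Connectedness comes from the convexity theorem for group-valued moment maps of Alekseev, Malkin and Meinrenken [AMM, Theorem 7.2], which is still the source used in recent work such as [W]. Ho and Liu then join different fibres by explicit paths built from Coxeter elements, which requires extra handles. Finally they determine the bundles case by case. Related connectedness theorems for real and pseudo-real bundles have since been proved by gauge theory [BGH].

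**The closed formula.** Zagier [Z] solved the Atiyah–Bott recursion for $U(n)$. Following a suggestion of Kottwitz, Laumon and Rapoport [LR] gave a general inversion theorem. It uses Langlands' combinatorial lemma, Arthur's truncation functions, and two notions of convergence. Ho and Liu adapted it to groups whose derived group is not simply connected. The recent proof of the Hodge-theoretic version [LS] refines the same argument.

**What is new.**

1. Lemma 1 is an elementary connectedness lemma, which I have not found in the literature. It contains the theorem on commutator fibres, so we prove that theorem instead of quoting it.
2. One lifting argument then handles all groups and surfaces together. Theorem A needs only textbook Lie theory and Brouwer's theorem.
3. The result is stronger. It includes the surfaces with $2,3,4,6,8$ crosscaps, which [HL] excludes, and the classification of components extends to every compact connected group (Corollary 3). We also correct a parity condition for $Sp(n)$.
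4. Theorem B is proved directly from the recursion, with no inversion theorem, no truncation functions and no quoted combinatorial lemma. Here the cancellation is the one underlying [LR], and the contribution is a shorter route to it.

## 2. Statements

Let $K$ be a compact connected Lie group with maximal torus $T$ and simple roots $\Delta$. Fix an invariant inner product on its Lie algebra. Put $Y=\ker(\exp:\mathfrak t\to T)$, and regard roots as real linear forms that are integral on $Y$. For the classical groups we use the usual coordinates, so $\mathfrak t=\mathbb R^n$ and $Y=\mathbb Z^n$.

### The strata

Let $\Sigma$ be the closed surface with $\ell$ handles and $i\in\{0,1,2\}$ crosscaps. **We assume $2\ell+i\ge2$.** Put
$$R_0=1,\qquad R_1=c^2,\qquad R_2=cdc^{-1}d.$$
Let $\mathcal X$ be the space of solutions of
$$\prod_{j=1}^{\ell}[a_j,b_j]=\exp(X)\,R_i \tag{1}$$
in which $X\in\operatorname{Lie}K$, the elements $a_j,b_j,d\in K$ fix $X$, and $c\in K$ sends $X$ to $-X$. The variable $c$ is present only for $i\ge1$, and $d$ only for $i=2$. This is the space of Yang–Mills connections modulo based gauge transformations ([AB, Theorem 6.7], [HL2, Theorem 4.6]).

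The *type* $\mu\in\mathfrak t$ of a solution is the dominant conjugate of $X$ if $i=0$, and of $2X$ if $i\ge1$. Let $\mathcal X_\mu$ be the set of solutions of type $\mu$. Let $V_\mu$ be the subset where $X=\mu$, respectively $X=\mu/2$. The stabiliser $L$ of $\mu$ is connected, and
$$\mathcal X_\mu=K\times_LV_\mu .$$
So the $K$-space $\mathcal X_\mu$ and the $L$-space $V_\mu$ have the same components, orbit space and homotopy orbit space.

More generally, let $L$ be any closed connected subgroup of a compact Lie group, and let $X$ be central in $\operatorname{Lie}L$. If $i\geq1$, let $\epsilon$ normalise $L$, with $\epsilon^2\in L$. Define
$$V(L,\epsilon,X)=\{\text{solutions of (1) with }a_j,b_j,d\in L,\ c\in L\epsilon\}.$$
The building blocks of the strata are
$$U_{n,k}=V\bigl(U(n),\kappa,2\pi\sqrt{-1}\,\tfrac kn I\bigr)\quad(k\in\mathbb R),\qquad O_{q,\pm}=V\bigl(SO(q),\epsilon_\pm,0\bigr).$$
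Here $\kappa\in O(2n)$ is complex conjugation, $\epsilon_+=1$, and $\epsilon_-\in O(q)$ is a reflection. We set $O_{0,-}=\emptyset$. When $i=0$, the sign is always read as $+$.

For $i\ge1$ these are the twisted representation varieties of [HL, §§4.6–4.7], up to the sign of $k$. That sign is immaterial, since conjugation by $\kappa$ changes it.

Define $o:O_{q,\pm}\to\mathbb Z/2$ by lifting the variables to $Pin(q)$, with $e_j^2=-1$: the two sides of (1) then differ by $(-1)^o$.

**Theorem A.** *Let $K=SO(N)$ with $N\ge3$, or $K=Sp(n)$. Suppose the nonzero coordinates of $\mu$ are $\lambda_1>\dots>\lambda_r>0$, with multiplicities $n_1,\dots,n_r$. Put $m=\sum n_j$ and*
$$k_j=\begin{cases}n_j\lambda_j& i=0,\\ n_j(\lambda_j+1)/2& i=1\text{ and }K=Sp(n),\\ n_j\lambda_j/2&\text{otherwise.}\end{cases}$$

*(a) $U_{n,k}$ is nonempty exactly when $k\in\mathbb Z$, and it is then connected.*

*(b) $O_{q,\pm}$ has two components, distinguished by $o$, if $q\ge3$. The same holds for $O_{2,+}$ if $i\ge1$. In every other case except $O_{0,-}$, it is nonempty and connected, with $o=0$ for the sign $+$ and $o\equiv i$ for the sign $-$.*

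*(c) For $SO(N)$, put $q=N-2m$. Equivariantly for $L=\prod U(n_j)\times SO(q)$,*
$$V_\mu\cong\prod_jU_{n_j,k_j}\times O_{q,(-1)^m}.$$
*The underlying bundle has $w_2\equiv\sum_jk_j+i\binom m2+o\pmod 2$.*

*(d) For $Sp(n)$, equivariantly for $L=\prod U(n_j)\times Sp(n-m)$,*
$$V_\mu\cong\prod_jU_{n_j,k_j}\times\operatorname{Hom}\bigl(\pi_1\Sigma,Sp(n-m)\bigr).$$
*The last factor is nonempty and connected.*

For $SO(2n)$, a dominant $\mu$ may have negative last coordinate. Conjugation by a reflection changes that sign and preserves $w_2$, so this case is covered too.

The type is continuous on $\mathcal X$, and by the theorem it takes values in $\frac1{n!}\mathbb Z^n$. Each $\mathcal X_\mu$ is therefore open and closed, and the theorem lists all components of $\mathcal X$. By (c) and (d), their orbit spaces, homotopy orbit spaces and equivariant Poincaré series are the corresponding products. This gives Propositions 4.13, 4.14, 5.2, 5.9, 6.1, 6.8, 6.11, 7.1 and 7.8 of [HL] and their stated consequences, with one correction.

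*The correction.* In §7.3 of the arXiv version of [HL], the shift $\lambda_j+1$ appears for $i=2$ as well as for $i=1$. To see that it should not, take $K=Sp(1)$, $i=2$ and $\lambda_1>0$. Then $L=U(1)$ and $cdc^{-1}d=1$. So (1) reads $e^{\pi\sqrt{-1}\lambda_1}=1$, and $\lambda_1$ is even rather than odd.

The assumption $2\ell+i\ge2$ is necessary. On $S^2$ the space $U_{2,1}$ is empty, and $\operatorname{Hom}(\pi_1\mathbb{RP}^2,Sp(1))$ consists of two points.

### The closed formula

Now let $\Sigma$ be orientable of genus $\ell\ge1$, and let $K$ be any compact connected group. For $\theta\in\pi_1K$, let $B(K,\theta)$ be the rational gauge-equivariant Poincaré series of the semistable stratum of the bundle of type $\theta$. Equivalently, it is the $K$-equivariant series of the variety of central Yang–Mills connections on that bundle.

Let $A(K)$ be the Poincaré series of the classifying space of the gauge group. If $d_1,d_2,\dots$ are the degrees of the basic invariant polynomials of $K$, then ([AB, §2], [LR, Theorem 3.3])
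$$A(K)=\prod_k\frac{(1+t^{2d_k-1})^{2\ell}}{1-t^{2d_k}}\prod_{k:\,d_k>1}\frac1{1-t^{2d_k-2}} .$$

For $I\subseteq\Delta$, let $L_I\supseteq T$ be the connected subgroup with simple roots $\Delta\setminus I$. Let $\Phi_I$ be the set of positive roots that are not roots of $L_I$. Put
$$\rho_I=\tfrac12\sum_{\beta\in\Phi_I}\beta,\qquad h_{I,\alpha}=4\rho_I(\alpha^\vee).$$
The fundamental weights $\varpi_\alpha$ are taken to vanish on the centre. For $x\in\mathbb R/\mathbb Z$, let $\langle x\rangle$ be its representative in $(0,1]$.

**Theorem B** ([HL, Theorem 4.4], with $\rho_I$ as in Appendix A there).
$$B(K,\theta)=\sum_{I\subseteq\Delta}(-1)^{|I|}A(L_I)\,t^{2(\ell-1)|\Phi_I|}\prod_{\alpha\in I}\frac{t^{h_{I,\alpha}\langle\varpi_\alpha(\theta)\rangle}}{1-t^{h_{I,\alpha}}}. \tag{2}$$

## 3. The fixed point lemma

Let $S$ be a compact, connected, simply connected Lie group, with the metric given by the negative of the Killing form. Translations, inversion and automorphisms are isometries. Let $\mathfrak A$ be a closed Weyl alcove, which is a compact convex polytope. We use three standard facts.

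* **(F1)** Every $g\in S$ is conjugate to $\exp p(g)$ for a unique $p(g)\in\mathfrak A$ [Bou, §5]. The map $p:S\to\mathfrak A$ is 1-Lipschitz.
* **(F2)** The centraliser of every element of $S$ is connected ([Bo, Corollaire 3.5], [Bou, §5]).
* **(F3)** If a continuous surjection of compact Hausdorff spaces has connected fibres and connected target, then its source is connected.

For completeness, here is why $p$ is 1-Lipschitz. We must bound $|\xi-\xi'|$ by the distance between the classes of $\exp\xi$ and $\exp\xi'$, for $\xi,\xi'\in\mathfrak A$. By continuity we may take $\xi$ interior. Conjugate a shortest geodesic between the classes so that it starts at $\exp\xi$. It is normal to this regular class, hence tangent to the maximal torus, so it is $\exp(\xi+tv)$ for $0\le t\le1$. The point of the affine Weyl orbit of $\xi+v$ nearest to $\xi$ lies in $\mathfrak A$, since otherwise reflection in a separating wall would bring it closer. That point is therefore $\xi'$, and $|\xi-\xi'|\le|v|$.

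**Lemma 1.** *For every 1-Lipschitz map $f:S\to S$, the set*
$$E=\{(a,b)\in S\times S:\ aba^{-1}=f(b)\}$$
*is nonempty and connected.*

*Proof.* For $g\in S$, the map
$$\phi_g:\mathfrak A\to\mathfrak A,\qquad \phi_g(\xi)=p\bigl(f(g\exp(\xi)g^{-1})\bigr)$$
is 1-Lipschitz. It has a fixed point by Brouwer's theorem. Its fixed set is convex. Indeed, if $\xi$ lies on the segment between two fixed points, then $\phi_g(\xi)$ is no farther than $\xi$ from either endpoint, which forces $\phi_g(\xi)=\xi$.

By (F3), the compact set $Z=\{(g,\xi):\phi_g(\xi)=\xi\}$ is connected. So is its image under $(g,\xi)\mapsto g\exp(\xi)g^{-1}$, which is
$$C=\{b\in S:\ f(b)\text{ is conjugate to }b\}.$$
The projection $(a,b)\mapsto b$ maps $E$ onto $C$, and its fibres are cosets of centralisers. By (F2) and (F3), $E$ is connected. ∎

Taking $f(b)=zb$ shows that every fibre $\{[a,b]=z\}$ of the commutator map is nonempty and connected. For central $z$, the map $\phi_g$ is the affine symmetry of the alcove used by Borel, Friedman and Morgan [BFM]. The convexity of fixed sets of 1-Lipschitz maps is classical.

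## 4. Components

Fix $(L,\epsilon,X)$ as in §2. Write the universal cover of $L$ as $\tilde L=\mathfrak z\times S$, where $\mathfrak z$ is the centre of $\operatorname{Lie}L$ and $S$ is compact and simply connected. Let $s:\tilde L\to\mathfrak z$ be the projection. Let $\Gamma=\pi_1L$ be the kernel of $\tilde L\to L$, a discrete central subgroup.

Conjugation by $\epsilon$ lifts to an automorphism $\sigma$ of $\tilde L$. On $\Gamma$ and $\mathfrak z$, written additively, put $\partial=1+\sigma$ if $i\ge1$, and $\partial=0$ if $i=0$. Let $u\in\tilde L$ be a lift of $\epsilon^2$ if $i=1$, and let $u=1$ otherwise.

**Proposition 2.** *There is a bijection*
$$\pi_0V(L,\epsilon,X)\cong\{\gamma\in\Gamma:\ s(\gamma)\in X+s(u)+\partial\mathfrak z\}\big/\,\partial\Gamma .$$

The invariant $\gamma$ is the usual obstruction to lifting a representation, as in [HL1].

*Proof.* Write $c=x\epsilon$, so that $V=V(L,\epsilon,X)$ becomes a subset of $L^{2\ell+i}$. Let $\tilde V$ be its preimage in $\tilde L^{2\ell+i}$. The words $R_i$ lift to
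$$\tilde R_0=1,\qquad\tilde R_1=x\sigma(x)u,\qquad\tilde R_2=x\sigma(d)x^{-1}d.$$
So $\tilde V$ is the disjoint union, over $\gamma\in\Gamma$, of the open and closed sets $\tilde V_\gamma$ defined by
$$\gamma\prod_j[a_j,b_j]=\exp(X)\tilde R_i .$$
This equation splits into one in $\mathfrak z$ and one in $S$, and $\tilde V_\gamma$ is the product of the two solution sets.

The equation in $\mathfrak z$ is $s(\gamma)=X+s(u)+\partial v$, where $v=s(x)$ for $i=1$, $v=s(d)$ for $i=2$, and $v=0$ for $i=0$. Its solutions form an affine space if $\gamma$ satisfies the stated condition. Otherwise there are none.

The equation in $S$ always has a nonempty connected solution set:

* If $\ell\ge1$, fixing all variables except $a_1,b_1$ leaves an equation $[a_1,b_1]=z$. Apply Lemma 1, and then (F3) to the projection onto $S^{2\ell+i-2}$.
* If $\ell=0$, then $i=2$ and the equation is $x\sigma(d)x^{-1}=zd^{-1}$ with $z$ constant. Apply Lemma 1 with $b=\sigma(d)$ and $f(b)=z\,\sigma^{-1}(b)^{-1}$.

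Changing the lifts of the variables changes $\gamma$ by an element of $\partial\Gamma$, and every such element occurs. Hence $\gamma\bmod\partial\Gamma$ is a locally constant function on $V$. Each of its nonempty fibres is the image of a single $\tilde V_\gamma$, so is connected. ∎

### Proof of Theorem A

In (a) and (b) we have $\epsilon^2=1$, and we take $u=1$.

**(a)** Here $\Gamma=\mathbb Z$ and $s(\gamma)=2\pi\sqrt{-1}\,\frac\gamma nI$. Complex conjugation acts by $-1$ on $\Gamma$ and $\mathfrak z$, so $\partial=0$. The condition in Proposition 2 is $\gamma=k$.

**(b)** Proposition 2 gives the following.

* For $q\ge3$ we have $\Gamma=\mathbb Z/2$, $\mathfrak z=0$ and $\partial=0$, so $\pi_0=\mathbb Z/2$.
* For $q=2$ we have $\Gamma=\mathbb Z\subset\mathfrak z=\mathbb R$. If $i\geq1$ and the sign is $+$, then $\partial=2$ and $\pi_0=\mathbb Z/2$. Otherwise $\partial=0$ and $\pi_0=\{0\}$.
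* For $q\le1$ the space is a point, except for $O_{0,-}$.

A reflection lifts to an element of $Pin(q)$ with square $-1$. Mapping $\tilde L$ to $Spin(q)$ therefore gives $o\equiv\gamma$ for the sign $+$, and $o\equiv\gamma+i$ for the sign $-$.

**(c)** Split $\mathbb R^N=\bigoplus_j\mathbb C^{n_j}\oplus\mathbb R^q$ according to the eigenvalues of $X$. An orthogonal map reverses $X$ exactly when it preserves each summand and is antilinear on each $\mathbb C^{n_j}$. It lies in $SO(N)$ exactly when its determinant on $\mathbb R^q$ is $(-1)^m$. Reading (1) block by block gives the product.

The class $w_2$ is the obstruction to lifting to $Spin(N)$. That is, the two sides of (1), evaluated in $Spin(N)$, differ by $(-1)^{w_2}$. Adding a handle with $a=b=1$ changes neither $w_2$ nor $o$, so assume $\ell\ge1$. Since the unitary factors are connected, we may compute at a point where $c=\kappa\oplus c'$ and $d=1\oplus d'$ on $\mathbb C^m\oplus\mathbb R^q$. Such points exist by (a) for $i=0$.

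At this point, $\exp X$ and the unitary commutators differ by the classes $k_j\in\pi_1U(n_j)$. They contribute $(-1)^{\sum k_j}$. Lift $c$ to $\tilde\kappa\tilde c'$, where $\tilde\kappa=e_2e_4\cdots e_{2m}$. Both factors have parity $m$, and $\tilde\kappa^2=(-1)^{m(m+1)/2}$. Hence
$$(\tilde\kappa\tilde c')^2=(-1)^m\tilde\kappa^2\tilde c'^{\,2}=(-1)^{\binom m2}\tilde c'^{\,2}.$$
In $R_2$, the factor $\tilde\kappa$ commutes with $Spin(q)$ and cancels. So $\kappa$ contributes $(-1)^{i\binom m2}$ for every $i$. The block $\mathbb R^q$ contributes $(-1)^o$.

**(d)** View $Sp(n)$ as a group of quaternionic matrices. The element $\epsilon=\mathbf jI_m\oplus I_{n-m}$ reverses $X$. It acts on each $U(n_j)$ as $\kappa$ does, but its square there is $-1$. Write $c=x\epsilon$ and read (1) block by block. Compared with (c), the unitary blocks acquire a factor $-1$ in $R_1$ and no factor in $R_2$. This gives the stated $k_j$. The last factor is nonempty and connected by Proposition 2, since its $\Gamma$ and $\mathfrak z$ are trivial. ∎

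### All compact groups

Let $w_0$ be the longest element of the Weyl group, and $\rho^\vee$ half the sum of the positive coroots. For $L\supseteq T$, the group $\pi_1L$ is the quotient of $Y$ by the coroots of $L$. The map $s$ is induced by the orthogonal projection $\mathfrak t\to\mathfrak z$, which we also call $s$.

**Corollary 3.** *Let $K$ be compact and connected, and let $L$ be the stabiliser of a dominant $\mu$. If $i=0$, then $\pi_0\mathcal X_\mu\cong\{\gamma\in\pi_1L:s(\gamma)=\mu\}$. If $i\ge1$, then $\mathcal X_\mu$ is empty unless $w_0\mu=-\mu$, and in that case*
$$\pi_0\mathcal X_\mu\cong\{\gamma\in\pi_1L:\ (1-w_0)s(\gamma)=\mu+2(2-i)s(\rho^\vee)\}\big/(1+w_0)\pi_1L .$$

*Proof.* The case $i=0$ is Proposition 2. For $i\ge1$, the element $\mu$ must be conjugate to $-\mu$, which means $w_0\mu=-\mu$.

There is a homomorphism $SU(2)\to K$ restricting to the cocharacter $2\rho^\vee$ on the diagonal, namely the principal one [K]. Let $\epsilon$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It reverses the regular element $\rho^\vee$, so it represents $w_0$. Also $\epsilon^2=\exp\rho^\vee$. Apply Proposition 2 to $V_\mu=V(L,\epsilon,\mu/2)$, with $u=\exp_{\tilde L}\rho^\vee$ when $i=1$. The result follows because $\partial\mathfrak z$ is the kernel of $1-w_0$ on $\mathfrak z$, and $w_0$ negates both $\mu$ and $s(\rho^\vee)$. ∎

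## 5. Proof of Theorem B

Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. For $\nu\in\pi_1L_J$, let $s\nu$ be its projection to the centre of $\operatorname{Lie}L_J$.

As in [Z], [LR] and [HL], the starting point is the Atiyah–Bott recursion [AB, Theorem 10.10]. For the group $L_I$ and the class $\eta\in\pi_1L_I$, it states that
$$A(L_I)=\sum_{J\supseteq I}\ \sum_{\substack{\nu\in\pi_1L_J\\ \nu\mapsto\eta}}B(L_J,\nu)\,t^{\,2\sum_{\beta\in\Phi_J\setminus\Phi_I}(\beta(s\nu)+\ell-1)}\prod_{\alpha\in J\setminus I}[\alpha(s\nu)>0]. \tag{3}$$
We evaluate at a real number $0<t<1$. All terms are then nonnegative.

For $\alpha\notin I$, the reflection in $\alpha$ permutes $\Phi_I$, so $\rho_I(\alpha^\vee)=0$. Hence $4\rho_I=\sum_{\alpha\in I}h_{I,\alpha}\varpi_\alpha$. For $\alpha\in I$ we have $h_{I,\alpha}\ge4$. Indeed, the sum of all positive roots takes the value $2$ on $\alpha^\vee$, while the positive roots of $L_I$ take values $\le0$.

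The weights $\varpi_\alpha$ with $\alpha\in I$ are well defined on $\pi_1L_I$, and $\varpi_\alpha(s\nu)=\varpi_\alpha(\eta)$ whenever $\nu\mapsto\eta$. Therefore the exponent in (3) is $D_J(\nu)-D_I(\eta)$, where
$$D_I(\eta)=2(\ell-1)|\Phi_I|+\sum_{\alpha\in I}h_{I,\alpha}\varpi_\alpha(\eta).$$

Multiply (3) by $t^{D_I(\eta)}\prod_{\alpha\in I}[\varpi_\alpha(\eta)>0]$, and sum over all $\eta$ that map to $\theta\in\pi_1K$. These $\eta$ form a coset of $\bigoplus_{\alpha\in I}\mathbb Z\alpha^\vee$. So the numbers $\varpi_\alpha(\eta)$ run independently through $\varpi_\alpha(\theta)+\mathbb Z$. The left side becomes a product of geometric series, equal to the $I$-th term of (2) without its sign. In particular, both sides converge absolutely.

Now take the alternating sum over $I$. The right side of (2) equals
$$\sum_{J\subseteq\Delta}\ \sum_{\substack{\nu\in\pi_1L_J\\ \nu\mapsto\theta}}B(L_J,\nu)\,t^{D_J(\nu)}\prod_{\alpha\in J}\Bigl([\alpha(s\nu)>0]-[\varpi_\alpha(s\nu)>0]\Bigr).$$
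The term $J=\emptyset$ is $B(K,\theta)$.

Suppose that the product is nonzero for some $J\ne\emptyset$ and some $\nu$. Let $H$ be the projection of $s\nu$ to the span of the coroots, so that $H=\sum_{\alpha\in\Delta}\varpi_\alpha(H)\alpha^\vee$. Then $\alpha(H)\varpi_\alpha(H)\le0$ for $\alpha\in J$, and $\alpha(H)=0$ for $\alpha\notin J$. Thus
$$|H|^2=\tfrac12\sum_{\alpha\in\Delta}|\alpha^\vee|^2\,\alpha(H)\,\varpi_\alpha(H)\le0 .$$
So $H=0$ and every factor of the product vanishes, a contradiction. ∎

The vanishing of this product is a form of Langlands' lemma. The last step is the familiar fact that a positive definite matrix reverses the sign of no nonzero vector; compare [GN].

### The classical groups

Let $K_n$ be $SO(2n+1)$, $Sp(n)$, or $SO(2n)$ with $n\ge2$, and put $\tau=0,1,-1$ respectively. A subset $I$ gives a decomposition $n=n_1+\dots+n_r+p$ with $n_j\ge1$ and $p\ge0$, where
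$$|I|=r,\qquad L_I\cong\prod_jU(n_j)\times K_p,\qquad 2|\Phi_I|=\dim K_n-\dim L_I .$$
Each decomposition occurs once, except for $SO(2n)$. There $p=1$ does not occur, and decompositions with $p=0$ and $n_r>1$ occur twice. The two occurrences are exchanged by a reflection and contribute equally.

The sum of all positive roots is $(2n-1+\tau,\dots,3+\tau,1+\tau)$, and $2\rho_I$ is its projection to the centre of $\operatorname{Lie}L_I$. So the coordinates of $2\rho_I$ equal $n_j+2(n_{j+1}+\dots+n_r+p)+\tau$ on the $j$-th block, and its last $p$ coordinates vanish. Pairing with the coroots of $I$ gives $h_j=2(n_j+n_{j+1})$ for $j<r$, and the following values of $h_r$.

| Case | $h_r$ | Indices of spin weights |
|---|---|---|
| $p>0$, or $Sp(n)$ | $2(n_r+2p+\tau)$ | none |
| $SO(2n+1)$, $p=0$ | $4n_r$ | $r$ |
| $SO(2n)$, $p=0$, $n_r>1$ | $4(n_r-1)$ | $r$ |
| $SO(2n)$, $p=0$, $n_r=1$ | $2(n_{r-1}+1)$ | $r-1,\ r$ |

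We have $\langle\varpi_\alpha(\theta)\rangle=\frac12$ if $\varpi_\alpha$ is a spin weight and $w_2\ne0$. Otherwise it equals $1$. The degrees $d_k$ are $1,\dots,n$ for $U(n)$; $2,4,\dots,2p$ for $SO(2p+1)$ and $Sp(p)$; and $2,4,\dots,2p-2,p$ for $SO(2p)$. Substituting into (2) gives Theorems 5.5, 6.4 and 7.4 of [HL].
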